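\documentclass[a4paper,12pt]{article}
\usepackage[text={6.5in,9.5in},centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,mathtools,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{Sharp Gaussian fluctuations for nonlinear and\\ time-correlated wave equations with rough noise}
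\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the integral over $[-R,R]$ of the solution to the one-dimensional stochastic wave equation, when the noise is fractional in space with Hurst index $H<\frac12$. First, we take a noise which is white in time, $H>\frac14$, and an arbitrary Lipschitz coefficient $\sigma$. We construct a spatially ergodic solution, which is the only solution if $\sigma'$ is locally H\"older continuous of order greater than $\frac1{2H}-1$. We prove a central limit theorem with rate $R^{-1/2}$ in total variation, and we compute the limit of $\sqrt R\,d_{\rm TV}$. Next, we take $\sigma(u)=u$ and a noise which is fractional in time with index $H_0\geq\frac12$. We show that a solution exists if and only if $H_0+H>\frac34$, and we obtain the same limit theorem in this whole range. These results answer two problems of Balan, Huang, Wang, Xia and Yuan. In both settings, we show that the rate $R^{-1/2}$ cannot be improved in general.
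\end{abstract}

\tableofcontents

\section{Introduction}

Solutions of stochastic partial differential equations with constant initial data and spatially homogeneous noise are stationary in space, and their spatial averages are expected to behave like sums of weakly dependent random variables. The quantitative study of this question began in \cite{HNV20}, with a combination of Malliavin calculus and Stein's method. For noises which are rougher in space than the white noise, this approach has so far been confined to linear equations.

Let $R_H(x,y)=\frac12(|x|^{2H}+|y|^{2H}-|x-y|^{2H})$ be the covariance of the fractional Brownian motion. Our noise is the mixed derivative $\dot W$ of a continuous centered Gaussian field with
\[
\E[W(t,x)W(s,y)]=R_{H_0}(t,s)R_H(x,y),\qquad H_0\in[\tfrac12,1),\quad H\in(0,\tfrac12).
\]
It is white in time if $H_0=\frac12$. It defines an isonormal Gaussian process on $\cH=\cK\otimes\cP_0$, where $\cK$ and $\cP_0$ are the Hilbert spaces associated with $R_{H_0}$ and $R_H$. Write $\Delta_h\varphi(y)=\varphi(y+h)-\varphi(y)$ and $\widehat\varphi(\xi)=\int e^{-i\xi y}\varphi(y)dy$. The norm of $\cP_0$ has a spectral form and a Gagliardo form:
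\begin{equation}\label{Gag}
\|\varphi\|_0^2=\int_\R|\widehat\varphi(\xi)|^2\mu(d\xi)=\int_{\R^2}|\Delta_h\varphi(y)|^2dy\,\nu(dh),
\end{equation}
where $\mu(d\xi)=c_H|\xi|^{1-2H}d\xi$, $c_H=\frac{\Gamma(2H+1)\sin(\pi H)}{2\pi}$, and $\nu(dh)=C_H|h|^{2H-2}dh$, $C_H=\frac{H(1-2H)}2$.

\medskip

We consider the stochastic wave equation
\begin{equation}\label{SWE}
\begin{dcases}
\frac{\partial^2u}{\partial t^2}(t,x)=\frac{\partial^2u}{\partial x^2}(t,x)+\sigma(u(t,x))\dot W(t,x),&t>0,\ x\in\R,\\
u(0,x)=1,\quad\frac{\partial u}{\partial t}(0,x)=0,&x\in\R,
\end{dcases}
\end{equation}
whose fundamental solution is $G_t(x)=\frac121_{\{|x|<t\}}$. For $H_0=\frac12$ and $H>\frac14$, well-posedness is known for affine $\sigma$ \cite{BJQ15}. It is also known when $\sigma(0)=0$, $\sigma'$ is bounded and Lipschitz, and the initial data are integrable to some power \cite{LHW22}. For $H_0>\frac12$ one takes $\sigma(u)=u$, which gives the {\em hyperbolic Anderson model} (HAM). This was solved in \cite{SSX20} for $H>\frac14$. The exact solvability threshold was found recently for time-independent noise in \cite{WXZ26}, where the authors ask how much spatial roughness can be allowed by temporal regularity.

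Set
\[
F_R(t)=\int_{-R}^R\big(u(t,x)-1\big)dx,\qquad\sigma_R^2(t)=\Var F_R(t).
\]
Let $Z$ be a standard normal variable, and $d_{\rm TV}(X,Y)=\sup_B|\bP(X\in B)-\bP(Y\in B)|$. A {\em quantitative central limit theorem} (QCLT) is an estimate for $d_{\rm TV}=d_{\rm TV}(F_R(t)/\sigma_R(t),Z)$. For the wave equation with nonnegative spatial covariance, such estimates are given in \cite{DNZ20,BNQZ22}. For rough noise, the rate $R^{-1/2}$ was obtained in \cite{NXZ22} for the linear heat equation, and in \cite{BY23} for (HAM) with time-independent noise.

The work closest to ours is that of Balan, Huang, Wang, Xia and Yuan \cite{BHWXY}. They list two open problems for \eqref{SWE} with $H\in(\frac14,\frac12)$: the QCLT for $H_0=\frac12$ and arbitrary $\sigma$ (Open Problem~1), and the QCLT for (HAM) with $H_0>\frac12$ (Open Problem~2). Their main theorem is the case $\sigma(u)=u$ of the first problem. The table compares this with our results.

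\begin{center}
\begin{tabular}{|c||c|c|}\hline
Noise&\cite{BHWXY}&This article\\\hline\hline
White in time&$\sigma(u)=u$, $H>\frac14$&$\sigma$ Lipschitz, $H>\frac14$\\
&$d_{\rm TV}\leq CR^{-1/2}$&limit of $\sqrt R\,d_{\rm TV}$\\\hline
Fractional in time&open problem&$\sigma(u)=u$, $H_0+H>\frac34$\\
&(posed for $H>\frac14$)&limit of $\sqrt R\,d_{\rm TV}$\\\hline
\end{tabular}
\end{center}

The argument of \cite{BHWXY} rests on a factorization of the Malliavin derivatives which is specific to the linear equation. For general $\sigma$, the Malliavin derivative formally solves an equation with coefficient $\sigma'(u)$. By \eqref{Gag}, its moment estimates involve the increments of $\sigma'(u)$, and they do not close. For this reason we never differentiate the solution of the nonlinear equation. We view $F_R(t)$ as the terminal value of a martingale, and we control the quadratic variation of this martingale by a correlation inequality.

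\medskip

In Theorems \ref{EX}--\ref{FCLT}, $H_0=\frac12$, $H\in(\frac14,\frac12)$, and $\sigma$ is globally Lipschitz. For an interval $I$ and a random field $S$ on $I$, put
\[
\cN_{p,I}(S)^2=\sup_{y\in I}\|S(y)\|_p^2+\sup_{y\in I}\int_{\{h:\,y+h\in I\}}\|\Delta_hS(y)\|_p^2\,\nu(dh),\qquad\cN_p=\cN_{p,\R},
\]
where $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. A {\bf solution} of \eqref{SWE} is a pair $(u,W)$ of continuous fields, adapted to a filtration $(\cF_t)$, with the following properties: $W$ has the law described above, its increments after time $t$ are independent of $\cF_t$, $\sup_{t\leq T}\cN_p(u(t,\cdot))<\infty$ for all $T>0$ and $p\geq2$, and
\[
u=1+G\circledast\sigma(u),\quad\text{where}\quad(G\circledast S)(t,x)=\int_0^t\int_\R G_{t-s}(x-y)S(s,y)W(ds,dy).
\]
For finite unions $A,B$ of closed intervals (points and half-lines are allowed), set
\[
\Lambda(A,B)=\Big(\int_A\int_B\frac{dx\,dy}{|x-y|^2}\Big)^{1-H},\qquad A^T=A+[-T,T].
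\]
Let $\cG_T(A)$ be the completed $\sigma$-field generated by $u(t,x)$ and $W(t,y)-W(t,x)$, for $t\leq T$, $x\leq y$ and $[x,y]\subset A$. We call a solution {\bf admissible} if:
\begin{enumerate}[(i)]
\item the law of $\{u(t,x+z),W(t,x+z)-W(t,z)\}_{t,x}$ does not depend on $z$;
\item for all $T,A,B$, all $X\in L^2(\cG_T(A))$ and all $Y\in L^2(\cG_T(B))$,
\begin{equation}\label{mix}
|\Cov(X,Y)|\leq C_*\Lambda(A^T,B^T)\|X\|_2\|Y\|_2,
\end{equation}
where $C_*=C_*(H)$ is the constant of Lemma \ref{geb}.
\end{enumerate}

Our first result shows that admissibility is no restriction on $\sigma$.

\begin{theorem}[Existence and spatial ergodicity]\label{EX}
Equation \eqref{SWE} has an admissible solution, and $\{u(t,x)\}_{x\in\R}$ is strictly stationary and ergodic for any such solution. Suppose in addition that $\sigma'$ is locally H\"older continuous of some order $\gamma\in(\frac1{2H}-1,1]$, as is the case if $\sigma\in C^2$. Then for any given noise $W$ there is exactly one solution, and it is admissible.
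\end{theorem}

In the next three theorems, $u$ is any admissible solution. We write
\[
U=\sigma(u),\qquad Q(t,y)=\int_\R|\Delta_hU(t,y)|^2\nu(dh),\qquad q(t)=\E Q(t,0).
\]
We call $\sigma$ {\em nondegenerate} if it is not constant and $\sigma(1)\neq0$. In the remaining cases, either $u$ is Gaussian or $u\equiv1$.

\begin{theorem}[Limiting covariance]\label{COV}
For all $t,s>0$,
\[
\lim_{R\to\infty}\frac{\E[F_R(t)F_R(s)]}R=2\int_0^{t\wedge s}(t-r)(s-r)q(r)dr=2\int_\R\Cov\big(u(t,x),u(s,0)\big)dx,
\]
and the last integral converges absolutely. If $\sigma$ is nondegenerate, then $q(t)>0$ for all $t>0$.
\end{theorem}

\begin{theorem}[QCLT]\label{QCLT}
Let $\sigma$ be nondegenerate and $t>0$. The limits
\begin{equation}\label{limits}
K(t)=\lim_{R\to\infty}\frac{\sigma_R^2(t)}R\in(0,\infty),\qquad\kappa(t)=\lim_{R\to\infty}\frac{\E[F_R(t)^3]}R\in\R
\end{equation}
exist. Uniformly over the Borel sets $B$,
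\begin{equation}\label{edge}
\bP\Big(\frac{F_R(t)}{\sigma_R(t)}\in B\Big)=\bP(Z\in B)+\frac{\kappa(t)}{6K(t)^{3/2}\sqrt R}\,\E\big[(Z^3-3Z)1_B(Z)\big]+o(R^{-1/2}).
\end{equation}
In particular, $d_{\rm TV}\leq CR^{-1/2}$ for all $R\geq1$, and
\begin{equation}\label{exact}
\lim_{R\to\infty}\sqrt R\;d_{\rm TV}\Big(\frac{F_R(t)}{\sigma_R(t)},Z\Big)=\frac{1+4e^{-3/2}}{6\sqrt{2\pi}}\,\frac{|\kappa(t)|}{K(t)^{3/2}}.
\end{equation}
\end{theorem}

\begin{theorem}[Functional CLT]\label{FCLT}
As $R\to\infty$, $R^{-1/2}F_R$ converges in law in $C(\R_+)$ to the process $t\mapsto\int_0^t(t-r)\sqrt{2q(r)}\,dB_r$, where $B$ is a Brownian motion.
\end{theorem}

For (HAM) with general $H_0$, the stochastic integral is a Skorohod integral. A square-integrable solution is necessarily given by the chaos expansion (see \cite{SSX20})
\begin{equation}\label{chaos}
u(t,x)=1+\sum_{n\geq1}I_n\big(f_n(\cdot,t,x)\big),\qquad f_n(\cdot,t,x)=1_{\{0<t_1<\dots<t_n<t\}}\prod_{j=1}^nG_{t_{j+1}-t_j}(x_{j+1}-x_j),
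\end{equation}
where $(t_{n+1},x_{n+1})=(t,x)$.

\begin{theorem}[Fractional noise in time]\label{FRAC}
Let $H_0\in[\frac12,1)$ and $H\in(0,\frac12)$. Then {\rm(HAM)} has a square-integrable solution if and only if $H_0+H>\frac34$. In this case, \eqref{limits}, \eqref{edge} and \eqref{exact} hold for every $t>0$.
\end{theorem}

By \eqref{exact}, the rate $R^{-1/2}$ is attained exactly when $\kappa(t)\neq0$.

\begin{theorem}[Optimality]\label{OPT}
{\rm a)} For {\rm(HAM)} with $H_0+H>\frac34$ and $H>\frac16$, we have $\kappa(t)>0$ for all small $t>0$, and $\kappa$ has at most finitely many zeros in any interval $(0,T]$.

{\rm b)} In the setting of Theorem \ref{QCLT}, suppose that $\sigma$ is differentiable at $1$. Then
\[
\lim_{t\downarrow0}t^{-6H-5}\kappa(t)=\kappa_H\big(\sigma(1)\sigma'(1)\big)^3,
\]
where $\kappa_H>0$ depends only on $H$.
\end{theorem}

The second formula in Theorem \ref{COV} was conjectured for (HAM) in \cite[Remark 3.2]{BHWXY}. The first one shows that the limiting covariance is not a function of $t\wedge s$ alone, which corrects its expression in the arXiv version of \cite[Theorems 1.2 and 1.4]{BHWXY}.

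Some questions are left open. We do not prove uniqueness when $\sigma$ is merely Lipschitz. In that case our results apply to the solutions constructed in Theorem \ref{EX}, and hence to every solution whenever uniqueness in law holds. In Theorem \ref{OPT}a), we do not know whether $\kappa$ has any zeros, and we do not treat $H\leq\frac16$.

\medskip

Several ingredients of the proofs come from earlier work. Li and Milesis \cite{LM26} use the finite speed of propagation in place of Malliavin calculus. They obtain bounds in the Kolmogorov distance for white noises, for which the solution has a finite range of dependence. Here the range is infinite, and we rely on Gebelein's inequality, which was combined with the Malliavin--Stein method in \cite{NPY19}. To reach the total variation distance, we freeze the integrand over a short time interval, as Fournier and Printems \cite{FP10} did to prove the existence of densities. In Theorem \ref{FRAC}, the use of the Laplace transform and Plancherel's identity in time follows \cite{WXZ26}, and the iterated integration by parts follows \cite{BBNP12}. The numerical constant in \eqref{exact} is the classical one for sums of independent variables \cite{SM62}.

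Section \ref{sec-pre} collects the estimates on the noise, the stochastic convolution, the quadratic variation and the chaos expansion. The theorems are proved in Section \ref{sec-main}. Constants $C,c>0$ may change from line to line, and never depend on $R\geq1$.

\section{Preliminary estimates}\label{sec-pre}

\subsection{Correlation inequalities}

In this subsection, $H_0\in[\frac12,1)$ and $H\in(0,\frac12)$. We recall the fractional Sobolev inequality \cite[Theorem 6.5]{DPV12}:
\begin{equation}\label{sob}
\|\varphi\|_{L^{1/H}(\R)}\leq C\|\varphi\|_0,\qquad\varphi\in\cP_0.
\end{equation}
Let $\cP_0(A)$ be the space of $\varphi\in\cP_0$ which vanish outside $A$. Let $\pi_A$ be the orthogonal projection on $\cH_A=\cK\otimes\cP_0(A)$, and let $\cW(A)$ be the completed $\sigma$-field generated by $\{W(\varphi);\varphi\in\cH_A\}$.

\begin{lemma}\label{geb}
There is a constant $C_*=C_*(H)$ such that $\|\pi_A\pi_B\|\leq C_*\Lambda(A,B)$, and
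\[
|\Cov(X,Y)|\leq C_*\Lambda(A,B)\|X\|_2\|Y\|_2\quad\text{for }X\in L^2(\cW(A)),\ Y\in L^2(\cW(B)).
\]
\end{lemma}

\begin{proof}
We may assume that $A\cap B$ is a null set, since otherwise $\Lambda(A,B)=\infty$. For $\varphi\in\cP_0(A)$ and $\psi\in\cP_0(B)$, relation \eqref{Gag} gives
\[
\langle\varphi,\psi\rangle_0=-2C_H\int_A\int_B\varphi(x)\psi(y)|x-y|^{2H-2}dydx.
\]
By H\"older's inequality with exponents $\frac1H$ and $\frac1{1-H}$, and by \eqref{sob}, the modulus of this is at most $C_*\Lambda(A,B)\|\varphi\|_0\|\psi\|_0$. Tensoring with the identity of $\cK$ preserves operator norms, so the first claim follows.

The second claim is then Gebelein's inequality (see \cite{NPY19}). Indeed, the $n$-th kernels of $X$ and $Y$ lie in $\cH_A^{\otimes n}$ and $\cH_B^{\otimes n}$. So the chaos components satisfy $|\E[X_nY_n]|\leq\|\pi_A\pi_B\|^n\|X_n\|_2\|Y_n\|_2$, and we sum over $n\geq1$.
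\end{proof}

In the next two lemmas, $\cG(A)$ denotes either $\cW(A)$, or $\cG_T(A)$ for an admissible solution. A jointly measurable field $\{X_x\}_{x\in\R}$ is called {\em $A$-local} if each $X_x$ is $\cG(x+A)$-measurable.

\begin{lemma}\label{var}
Let each of $A,B$ be a union of at most three intervals of length at most $\ell$. If $X$ is $A$-local and $Y$ is $B$-local, then
\[
|\Cov(X_x,Y_y)|\leq\varrho(x-y)\|X_x\|_2\|Y_y\|_2,
\]
where $\int\varrho\leq C$ and $C$ depends only on $(\ell,T,H)$. Consequently, if $\int\|X_x\|_2dx<\infty$,
\begin{equation}\label{varineq}
\Var\Big(\int_\R X_xdx\Big)\leq C\int_\R\|X_x\|_2^2dx.
\end{equation}
If $X,Y$ are jointly stationary, then $R^{-1}\Cov(\int_{-R}^RX_xdx,\int_{-R}^RY_ydy)\to2\int_\R\Cov(X_x,Y_0)dx$.
\end{lemma}

\begin{proof}
The function $\Lambda$ is subadditive in each argument. For intervals $I,J$ of bounded length with centers at distance $d$, we have $1\wedge C_*\Lambda(I,J)\leq C(1+d)^{2H-2}$. So we can take for $\varrho$ a sum of at most nine translates of the integrable function $C(1+|x|)^{2H-2}$. The two consequences follow from Young's inequality and from dominated convergence.
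\end{proof}

The following approximate integration by parts is a dyadic variant of an argument of Bolthausen \cite{Bol82}.

\begin{lemma}\label{ibp}
Let $X,Y$ be centered $[-\ell,\ell]$-local fields, bounded in $L^4(\Omega)$. Set $S=R^{-1/2}\int_{-R}^RX_xdx$ and $S'=R^{-1/2}\int_{-R}^RY_ydy$. Then
\[
\E[\psi(S)S']-\E[SS']\,\E[\psi'(S)]\to0\quad\text{as }R\to\infty,
\]
uniformly over $\psi\in C^2(\R)$ with $|\psi'|,|\psi''|\leq1$.
\end{lemma}

\begin{proof}
Subtracting a linear function from $\psi$, we may assume that $\E\psi'(S)=0$ and $|\psi'|\leq2$. It suffices to show that $\sqrt R\,\E[Y_y\psi(S)]\to0$, uniformly in $y$ and $\psi$. Let $S_m$ be defined like $S$, with the integral restricted to $|x-y|>m$. By \eqref{varineq}, $\|S_m-S_{m'}\|_2\leq C\sqrt{m'/R}$ for $0\leq m\leq m'$.

Fix a large $m$. The value of $\Lambda$ between an interval of fixed length around $y$ and the set $\{z:|z-y|\geq m/2\}$ is $O(m^{H-1})$. Since $Y_y$ is centered and $S_{2^km}=0$ for large $k$,
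\begin{align*}
\sqrt R\,\big|\E[Y_y\psi(S_m)]\big|&\leq\sqrt R\sum_{k\geq0}\big|\Cov\big(Y_y,\psi(S_{2^km})-\psi(S_{2^{k+1}m})\big)\big|\\
&\leq C\sum_{k\geq0}(2^km)^{H-1}(2^km)^{1/2}\leq Cm^{H-1/2}.
\end{align*}
Next, $V=\sqrt R(S-S_m)$ satisfies $\|V\|_4\leq Cm$. By Taylor's formula,
\[
\sqrt R\,\E\big[Y_y(\psi(S)-\psi(S_m))\big]=\Cov\big(Y_yV,\psi'(S)\big)+O(m^2R^{-1/2}).
\]
Replacing $\psi'(S)$ by $\psi'(S_{\sqrt R})$ changes this covariance by $O(mR^{-1/4})$. The new covariance is at most $C_mR^{(H-1)/2}$ for large $R$. We let $R\to\infty$, and then $m\to\infty$.
\end{proof}

\subsection{Properties of the stochastic convolution}

In this subsection and the next one, $H_0=\frac12$ and $H\in(\frac14,\frac12)$, so that $\int(|h|\wedge1)^{2H}\nu(dh)<\infty$. For predictable $S$ and $p\geq2$, the Burkholder--Davis--Gundy inequality gives
\begin{equation}\label{bdg}
\Big\|\int_0^T\int_\R S\,dW\Big\|_p^2\leq C\int_0^T\big\|\,\|S(s,\cdot)\|_0\big\|_p^2ds.
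\end{equation}
Let $J$ be a bounded interval and $S$ a field on $J$. In \eqref{Gag}, we separate the pairs $(y,y+h)$ with both points in $J$ from those with one point in $J$. Minkowski's inequality and $\|1_J\|_0=|J|^H$ yield
\begin{equation}\label{interval}
\big\|\,\|1_JS\|_0\big\|_p^2\leq(|J|+|J|^{2H})\,\cN_{p,J}(S)^2.
\end{equation}
Similar estimates appear in \cite[Section 2]{LW26}.

\begin{lemma}\label{conv}
Let $\Phi=G\circledast S$. Suppose that $I_s=\R$ for all $s$, or that $I_s=[s-T,T-s]$ for all $s$. For $t'\leq t\leq T$, $x\in I_t$ and $x'\in I_{t'}$,
\[
\cN_{p,I_t}(\Phi(t,\cdot))^2+\frac{\|\Phi(t,x)-\Phi(t',x')\|_p^2}{(|t-t'|+|x-x'|)^{2H}}\leq C_{p,T,H}\int_0^t\cN_{p,I_s}(S(s,\cdot))^2ds.
\]
\end{lemma}

\begin{proof}
The function $2G_{t-s}(x-\cdot)$ is the indicator of a subinterval of $I_s$ of length at most $2T$. So \eqref{bdg} and \eqref{interval} give the bound for $\|\Phi(t,x)\|_p^2$. This also bounds the second term when $d=|t-t'|+|x-x'|\geq1$.

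Suppose $d<1$, and set $G_\tau=0$ for $\tau\leq0$. Then $2G_{t-s}(x-\cdot)-2G_{t'-s}(x'-\cdot)$ is a signed sum of at most two indicators of subintervals of $I_s$ of length at most $2d$, and we apply \eqref{interval} again. Finally, we integrate the resulting bound for the spatial increments against $\nu$.
\end{proof}

Since $\cN_p(\sigma(S))\leq C(1+\cN_p(S))$, Gronwall's lemma shows that for any solution, the fields $S=u$ and $S=U$ satisfy
\begin{equation}\label{hold}
\|S(t,x)\|_p\leq C_{p,T},\qquad\|S(t,x)-S(s,y)\|_p\leq C_{p,T}(|t-s|+|x-y|)^H
\end{equation}
for all $p\geq2$ and $s,t\leq T$. The constants depend on $\sigma$ only through upper bounds for $|\sigma(1)|$ and for its Lipschitz constant. Moreover, by dominated convergence, if fields $S_n$ satisfy \eqref{hold} uniformly in $n$, then
\begin{equation}\label{interp}
\sup_{t\leq T,\,x\in\R}\|S_n(t,x)\|_p\to0\quad\Longrightarrow\quad\sup_{t\leq T}\cN_p(S_n(t,\cdot))\to0.
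\end{equation}

\begin{lemma}\label{disc}
Fix $s\leq t$, $x\in\R$ and the constants in \eqref{hold}. Uniformly over the predictable fields $S$ satisfying \eqref{hold}, the integral $\int_0^s\int_\R G_{t-r}(x-y)S(r,y)W(dr,dy)$ is an $L^2(\Omega)$-limit of finite sums $\sum_jc_jS(r_j,y_j)W(1_{E_j})$. The numbers $c_j$, the points $(r_j,y_j)$ and the rectangles $E_j$ do not depend on $S$, and the points and rectangles lie in $[0,s]\times[x-2t,x+2t]$.
\end{lemma}

\begin{proof}
Let $S_m(r,\cdot)$ be the linear interpolation of $S(\lfloor mr\rfloor/m,\cdot)$ on the grid $m^{-1}\mathbb Z$. Then $\|S_m-S\|_2\leq Cm^{-H}$ and $\|\Delta_hS_m\|_2\leq C|h|^H$. As in \eqref{interp}, $\cN_2((S_m-S)(r,\cdot))\to0$ uniformly. By \eqref{bdg} and \eqref{interval}, we may replace $S$ by $S_m$. The integral is then a finite sum $\sum_jS(r_j,y_j)W(\varphi_j)$, with deterministic $\varphi_j\in\cH$ supported in $[0,s]\times[x-t,x+t]$. We approximate each $\varphi_j$ in $\cH$ by step functions supported in $[0,s]\times[x-2t,x+2t]$, and use the $L^4$ bound on $S$.
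\end{proof}

\subsection{The martingale and its quadratic variation}\label{sec-mart}

Fix an admissible solution and $t>0$. For $0\leq\tau\leq t$, let
\[
\chi_\tau(y)=\frac12\int_{-1}^11_{[-R,R]}(y+\tau z)dz,\quad\text{so that}\quad\int_{-R}^RG_\tau(x-y)dx=\tau\chi_\tau(y).
\]
We have $0\leq\chi_\tau\leq1$, and $\chi_\tau=1_{[-R,R]}$ outside $\partial_R=\{y:||y|-R|\leq t\}$. Also,
\begin{equation}\label{chi}
\|\Delta_h\chi_\tau\|_{L^1(\R)}\leq2(|h|\wedge2R),\qquad\|\chi_\tau-\chi_{\tau'}\|_{L^1(\R)}\leq|\tau-\tau'|.
\end{equation}
For $s\leq t$, put $g_s=R^{-1/2}\chi_{t-s}U(s,\cdot)$ and $N_s(x)=\E[u(t,x)|\cF_s]-1$. By Lemma \ref{disc}, $N_s$ is $[-2t,2t]$-local. By the stochastic Fubini theorem,
\[
M_s\coloneqq R^{-1/2}\int_{-R}^RN_s(x)dx=\int_0^s\int_\R(t-r)g_r(y)W(dr,dy).
\]
Thus $M$ is a continuous martingale with $M_t=R^{-1/2}F_R(t)$ and $d\langle M\rangle_s=(t-s)^2b_sds$, where $b_s=\|g_s\|_0^2$. We set
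\[
\bar b_s=\E b_s,\qquad\eta_s=\sqrt R\,(b_s-\bar b_s),\qquad\delta=H-\tfrac14.
\]
Note that $\eta_0=0$.

\begin{proposition}\label{qv}
For $p\geq2$, $r,s\in[0,t]$ and $a>0$, we have:
\begin{enumerate}[{\rm a)}]
\item $\big\|\,\|g_s\|_0\big\|_p\leq C$ and $\big\|\,\|g_s-g_r\|_0\big\|_p\leq C|s-r|^\delta$;
\item $\|\eta_s-\eta_r\|_2\leq C|s-r|^\delta$;
\item $|\bar b_s-2q(s)|+\big\|\eta_s-R^{-1/2}\int_{-R}^R(Q(s,y)-q(s))dy\big\|_2\leq CR^{2H-1}$;
\item $\bP(\sup_{s\leq t}|b_s-\bar b_s|>a)\leq C_aR^{-3/4}$, for the continuous version of $b$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may take $p\geq4$. Put $V_s=\chi_{t-s}U(s,\cdot)$ and $[V]=(R^{-1}\int\|V(y)\|_p^4dy)^{1/4}$. From \eqref{hold}, \eqref{chi} and $H>\frac14$, we get $[V_s]\leq C$, $[\Delta_hV_s]\leq C|h|^{1/4}$ and $[V_s-V_r]\leq C|s-r|^{1/4}$. Hence
\[
[\Delta_hV_s]\leq C(|h|\wedge1)^{1/4},\qquad[\Delta_h(V_s-V_r)]\leq C(|h|\wedge|s-r|)^{1/4}.
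\]

a) Each of these two fields vanishes outside a set of measure $CR$. For such a field, $R^{-1}\int\|V(y)\|_p^2dy\leq C[V]^2$. The claim follows from \eqref{Gag}, Minkowski's inequality and the identity $\int(|h|\wedge\tau)^{1/2}\nu(dh)=C\tau^{2\delta}$.

b) We have $R(b_s-b_r)=\int\nu(dh)\int\Delta_h(V_s-V_r)\,\Delta_h(V_s+V_r)\,dy$. For fixed $h$, the integrand is $\{0,h\}$-local, so \eqref{varineq} holds with a constant independent of $h$. Therefore,
\[
\|\eta_s-\eta_r\|_2\leq C\int[\Delta_h(V_s-V_r)]\,[\Delta_h(V_s+V_r)]\,\nu(dh)\leq C|s-r|^\delta\int(|h|\wedge1)^{\frac12-\delta}\nu(dh).
\]
The last integral is finite, because $\frac12-\delta+2H-1=\delta>0$.

c) Let $D_h(y)=|\Delta_hV_s(y)|^2-1_{[-R,R]}(y)|\Delta_hU(s,y)|^2$. Then
\[
Rb_s-\int_{-R}^RQ(s,y)dy=\int\nu(dh)\int D_h(y)dy.
\]
Expanding $\Delta_h(\chi U)=\chi\Delta_hU+U(\cdot+h)\Delta_h\chi$, we obtain
\[
\|D_h(y)\|_2\leq C1_{\partial_R}(y)(|h|\wedge1)^{2H}+C|\Delta_h\chi_{t-s}(y)|.
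\]
By \eqref{chi}, the mean of the double integral is bounded by $C+C\int(|h|\wedge R)\nu(dh)\leq CR^{2H}$. By \eqref{varineq}, its standard deviation is at most $C+C\int(|h|\wedge R)^{1/2}\nu(dh)\leq CR^{2H-1/2}$.

d) Let $\beta=b-\bar b$. By H\"older's inequality, a) and b),
\[
\E|\beta_s-\beta_r|^p\leq\|\beta_s-\beta_r\|_2^{3/2}\|\beta_s-\beta_r\|_{4p-6}^{p-3/2}\leq CR^{-3/4}|s-r|^{p\delta}.
\]
Take $p>1/\delta$. Since $\beta_0=0$, Kolmogorov's criterion gives $\E\sup_s|\beta_s|^p\leq CR^{-3/4}$.
\end{proof}

\subsection{(HAM) with fractional noise in time}

In this subsection, $H_0\in[\frac12,1)$, $H\in(0,\frac12)$ and $H_0+H>\frac34$. We use the standard notation $D$, $L^{-1}$ and $\|\cdot\|_{k,p}$ of Malliavin calculus \cite{NP12,Nua06}.

\begin{proposition}\label{kern}
For any $t>0$, there is $C>0$ such that $\|f_n(\cdot,t,x)\|_{\cH^{\otimes n}}^2\leq C^n(n!)^{-3/2}$ for all $n\geq1$.
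\end{proposition}

\begin{proof}
Put $a=2H_0-1\in[0,1)$, $b=1-2H\in(0,1)$ and $d=(b-a)_+$. Our hypothesis says that $d<\frac12$. Write $\jb z=(1+z^2)^{1/2}$.

The spatial Fourier transform of $f_n(\cdot,t,0)$ on its temporal support is $\prod_j\widehat G_{t_{j+1}-t_j}(\theta_j)$, where $\theta_j=\xi_1+\dots+\xi_j$ and $\widehat G_s(\theta)=\sin(s\theta)/\theta$. Moreover,
\[
m(\omega,\theta)\coloneqq\Big|\int_0^\infty e^{-(1+i\omega)s}\widehat G_s(\theta)ds\Big|^2=\jb{\omega+\theta}^{-2}\jb{\omega-\theta}^{-2}.
\]
We multiply by $e^{-t}$ and take the Fourier transform in $(t_1,\dots,t_{n+1})$. Call the dual variables $\tau_j$, and set $\omega_j=\sum_{i>j}\tau_i$. The norm of $\cK$ has spectral density $c_{H_0}|\tau|^{-a}$. So Plancherel's identity in $t=t_{n+1}$ gives, with $\theta_0=0$,
\begin{equation}\label{lap}
\int_0^\infty e^{-2t}\|f_n(\cdot,t,0)\|_{\cH^{\otimes n}}^2dt\leq C^n\int_{\R^{2n+1}}\frac{d\omega_0}{\jb{\omega_0}^2}\prod_{j=1}^n\frac{|\theta_j-\theta_{j-1}|^b}{|\omega_j-\omega_{j-1}|^a}\,m(\omega_j,\theta_j)\,d\omega_jd\theta_j.
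\end{equation}
We claim that $w(\omega,\theta)=1+\jb\omega^{-a}\jb\theta^b$ satisfies
\begin{equation}\label{schur}
\int_{\R^2}\frac{|\theta-\theta'|^b}{|\omega-\omega'|^a}\,(mw)(\omega',\theta')\,d\omega'd\theta'\leq Cw(\omega,\theta).
\end{equation}
For $\omega,\theta\geq0$ and $\beta\in[0,2]$, we have $\jb{\omega+\theta}^2\geq\jb\theta^\beta\jb\omega^{2-\beta}$. Since $m$ is even in each variable, it follows that $\int\jb\theta^\beta m(\omega,\theta)d\theta\leq C\jb\omega^{\beta-2}$. Using $|\theta-\theta'|^b\leq\jb\theta^b+\jb{\theta'}^b$, we bound the left side of \eqref{schur} by
\[
C\jb\theta^b\int_\R|\omega-\omega'|^{-a}\jb{\omega'}^{d-2}d\omega'+C\int_\R|\omega-\omega'|^{-a}\jb{\omega'}^{b+d-2}d\omega'.
\]
The first integral is $O(\jb\omega^{-a})$, as one sees by splitting it at $|\omega-\omega'|=|\omega|/2$. The second is a convolution of even functions which are nonincreasing on $\R_+$, so it is largest at $\omega=0$. There it is finite, since $b-a+d\leq2d<1$. This proves \eqref{schur}.

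Insert $w(\omega_n,\theta_n)\geq1$ in \eqref{lap} and apply \eqref{schur} $n$ times. As $w(\omega_0,0)\leq2$, the right side of \eqref{lap} is at most $C^n$. By scaling, $\|f_n(\cdot,t,x)\|^2=t^{2n(H_0+H)}\|f_n(\cdot,1,0)\|^2$. Hence $\|f_n(\cdot,1,0)\|^2\leq C^n/\Gamma(2n(H_0+H)+1)$, and we conclude by Stirling's formula.
\end{proof}

In particular, $\sum_nn!\|f_n(\cdot,t,x)\|^2<\infty$. Since full and partial symmetrizations are contractions, the series \eqref{chaos} converges and solves (HAM), by \cite[Proposition 1.3.7]{Nua06}.

Fix $t>0$, and let $\|X\|_*=\|X\|_{2,6}+\|L^{-1}X\|_{2,6}$. By hypercontractivity,
\begin{equation}\label{star}
\|I_n(f_n(\cdot,t,x))\|_*\leq C^n(n!)^{-1/4}.
\end{equation}
Let $X_x=\sum_{n\geq1}c_nI_n(f_n(\cdot,t,x))$, where $(c_n)$ is a bounded real sequence. Put
\[
F=\int_{-R}^RX_xdx,\qquad\Gamma_1=\langle DF,-DL^{-1}F\rangle_\cH,\qquad\Gamma_2=\langle D\Gamma_1,-DL^{-1}F\rangle_\cH.
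\]
The integration by parts formula
\begin{equation}\label{mibp}
\E[FY]=\E\langle DY,-DL^{-1}F\rangle_\cH,\qquad Y\in\mathbb D^{1,2},
\end{equation}
gives $\E F^2=\E\Gamma_1$ and $\E F^3=2\E[F\Gamma_1]=2\E\Gamma_2$.

\begin{proposition}\label{gam}
We have $\Var\Gamma_1\leq CR\|X_0\|_*^4$, $\Var\Gamma_2\leq CR\|X_0\|_*^6$ and $|\E F^3|\leq CR\|X_0\|_*^3$. Moreover, $\E F^2/R$ and $\E F^3/R$ converge as $R\to\infty$.
\end{proposition}

\begin{proof}
Let $A_x=[x-2t,x+2t]$ and $Y_x=-L^{-1}X_x$. Each spatial variable of $f_n(\cdot,t,x)$ ranges over $[x-t,x+t]$, so $f_n(\cdot,t,x)\in\cH_{A_x}^{\otimes n}$ by mollification. Therefore $D^kX_x$ and $D^kY_x$ are $\cW(A_x)$-measurable, with values in $\cH_{A_x}^{\otimes k}$. By Lemma \ref{geb}, $\|\pi_{A_x}\pi_{A_y}\|\leq\varrho(x-y)$, where $\varrho(x)=C(1+|x|)^{2H-2}$.

The variables $\Gamma_1$ and $\Gamma_2$ are the integrals over $[-R,R]^2$ and $[-R,R]^3$ of
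\[
V_{x,y}=\langle DX_x,DY_y\rangle,\qquad V_{x,y,z}=\langle D^2X_x,DY_y\otimes DY_z\rangle+\langle D^2Y_y,DX_x\otimes DY_z\rangle.
\]
Inserting the projections and using H\"older's inequality, we get
\[
\|V_{x,y}\|_2\leq C\|X_0\|_*^2\varrho(x-y),\qquad\|V_{x,y,z}\|_2\leq C\|X_0\|_*^3\varrho(x-y)\big(\varrho(x-z)+\varrho(y-z)\big).
\]
These bounds are integrable in the differences $y-x$ and $z-x$. For fixed differences, we apply \eqref{varineq} to the integral in $x$. Integrating the resulting standard deviations gives the two variance bounds. The claims on the moments follow from stationarity and dominated convergence.
\end{proof}

\section{Proofs of the main results}\label{sec-main}

\subsection{Existence and spatial ergodicity---Proof of Theorem \ref{EX}}

{\bf Step 1.} We construct an admissible solution. Consider the delayed equation
\[
u_n=1+G\circledast S_n,\qquad S_n(s,y)=\sigma\big(u_n((s-\tfrac1n)_+,y)\big).
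\]
It defines $u_n$ recursively on time intervals of length $1/n$. By Lemma \ref{conv} and Gronwall's lemma, $u_n$ and $S_n$ satisfy \eqref{hold} uniformly in $n$.

The same recursion shows that $(u_n,W)$ has property (i), and that $u_n(t,x)$ is $\cW(I)$-measurable for $I=[x-t,x+t]$. Indeed, the integrand which defines $u_n(t,x)$ takes values in $\cP_0(I)$ and is adapted to the noise restricted to $I$. Thus $\cG_T(A)\subset\cW(A^T)$ for the pair $(u_n,W)$, and (ii) follows from Lemma \ref{geb}.

By Kolmogorov's criterion, the laws of $(u_n,W)$ are tight in $C(\R_+\times\R)^2$. Let $(u,W)$ be a limit point, with the augmented filtration that it generates. Property (i), the bounds \eqref{hold} and the independence of the future increments of $W$ pass to the limit. So does \eqref{mix}, first for bounded continuous functions of finitely many generators, and then in general by density. Along the subsequence, $(u_n,S_n,W)$ converges in law to $(u,\sigma(u),W)$. The approximation in Lemma \ref{disc} is uniform in $n$, so $u=1+G\circledast\sigma(u)$.

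For any admissible solution and any bounded $A$, we have $\Lambda(A^T,z+A^T)\to0$ as $|z|\to\infty$. Hence $u(t,\cdot)$ is mixing, and in particular ergodic.

\medskip

{\bf Step 2.} We prove uniqueness under the additional assumption on $\sigma'$, by a stopping argument in the spirit of \cite{HHLNT17,LHW22}. Let $u,v$ be solutions with the same noise and filtration. Choose $\alpha<H$ with $2\alpha\gamma+2H>1$. Fix $T>0$, and let $\tau_N$ be the first time $t\leq T$ at which the $C^\alpha([-T,T])$-norm of $u(t,\cdot)$ or of $v(t,\cdot)$ reaches $N$, with $\inf\emptyset=\infty$. By \eqref{hold}, these norms are a.s.\ continuous in $t$. So $\tau_N$ is a stopping time, and a.s.\ $\tau_N=\infty$ for large $N$.

Put $I_s=[s-T,T-s]$, $w=(u-v)1_{\{t<\tau_N\}}$ and $a=\int_0^1\sigma'(v+z(u-v))dz$. For $x\in I_t$, we have $w(t,x)=1_{\{t<\tau_N\}}(G\circledast(aw))(t,x)$. For $y,y+h\in I_s$,
\[
|\Delta_h(aw)(s,y)|\leq C|\Delta_hw(s,y)|+C_N|h|^{\alpha\gamma}|w(s,y)|.
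\]
Since $|h|^{2\alpha\gamma}$ is locally $\nu$-integrable, Lemma \ref{conv} gives
\[
\cN_{2,I_t}(w(t,\cdot))^2\leq C_N\int_0^t\cN_{2,I_s}(w(s,\cdot))^2ds.
\]
Hence $w(t,x)=0$ for $x\in I_t$. Letting $N\to\infty$ and then $T\to\infty$, we get $u=v$.

Finally, we use \cite[Lemma 1.1]{GK96}: a sequence of random elements of a Polish space converges in probability if every pair of its subsequences has a joint limit point in law which is supported on the diagonal. By the argument of Step 1, a limit point of $(u_{n_k},u_{m_k},W)$ consists of two solutions with the same noise and filtration, and these coincide. So $u_n$ converges in probability on the given space. By Step 1, its limit is an admissible solution. \qed

\subsection{Limiting covariance---Proof of Theorem \ref{COV}}

{\bf Step 1.} The function $\chi_\tau-\chi_{\tau'}$ is an average of signed sums of two indicators of intervals of length at most $|\tau-\tau'|$. By \eqref{interval}, $\E\|(\chi_\tau-\chi_{\tau'})U(r,\cdot)\|_0^2\leq C$. Together with Proposition \ref{qv}, this gives
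\begin{equation}\label{bracket}
R^{-1}\big\langle\chi_{t-r}U(r,\cdot),\chi_{s-r}U(r,\cdot)\big\rangle_0\to2q(r)\quad\text{in }L^1(\Omega),\text{ uniformly in }r\leq t\wedge s.
\end{equation}
The first formula follows from the It\^o isometry. The second formula, and the absolute convergence, follow from Lemma \ref{var}.

\medskip

{\bf Step 2.} Let $\sigma$ be nondegenerate, and suppose that $q(t)=0$ for some $t>0$. Let $J$ be the largest interval containing $1$ on which $\sigma=\sigma(1)$. It is closed, and $J\neq\R$.

By stationarity and continuity, $U(t,\cdot)$ is a.s.\ constant. So $\sigma$ is constant on the closure of the range of $u(t,\cdot)$. This closure is an interval, and it contains $1$, because $F_R(t)/R\to0$ a.s.\ along a sequence. Therefore $u(t,0)\in J$ a.s. The variable $u(t,0)$ has mean $1$, and it has positive variance since $\sigma(1)\neq0$. Hence $[1-2\varepsilon,1+2\varepsilon]\subset J$ for some $\varepsilon>0$. By convexity,
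\begin{equation}\label{inJ}
1+N_s(0)=\E[u(t,0)|\cF_s]\in J\quad\text{a.s., for all }s\leq t.
\end{equation}
For $0<s<t$, let $\mathcal C=\{(r,y):0\leq r\leq s,\ |y|\leq t-r\}$, and consider the Gaussian quantities
\[
v=\sigma(1)\,G\circledast1,\qquad N'=\sigma(1)\int_0^s\int_\R G_{t-r}(y)W(dr,dy).
\]
We have $u=1+v$ in $\mathcal C$ up to the first time at which $|u-1|$ reaches $2\varepsilon$ in $\mathcal C$. So on the event $E=\{\sup_{\mathcal C}|v|<2\varepsilon\}$, we have $U=\sigma(1)$ in $\mathcal C$, and $N_s(0)=N'$.

For small $s$, the event $\{\sup_{\mathcal C}|v|<\varepsilon,\ |N'|<1\}$ has positive probability. Take $\zeta\in C_c^\infty(\R)$ equal to $1$ on $[-t,t]$, and add to $\dot W(r,y)$ the function $\pm\frac{2\varepsilon}{\sigma(1)s^2}1_{[0,s]}(r)\zeta(y)$. By \eqref{sob}, this is a Cameron--Martin shift. It adds $\pm\varepsilon r^2/s^2$ to $v(r,y)$ in $\mathcal C$, and $\pm\varepsilon(2t/s-1)$ to $N'$. Hence, for each sign, the event
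\[
E\cap\{\pm N'>\varepsilon(2t/s-1)-1\}
\]
has positive probability. Letting $s\downarrow0$ in \eqref{inJ}, we get $J=\R$, a contradiction. \qed

\subsection{Quantitative CLT---Proof of Theorem \ref{QCLT}}

We use the notation of Section \ref{sec-mart}. The function $q$ is continuous by \eqref{hold}, and positive on $(0,t]$ by Theorem \ref{COV}. So $K(t)>0$. By Proposition \ref{qv}c), there is $c_0\in(0,1)$ such that $\bar b_s\geq2c_0$ for all $s\in[t/2,t]$ and all large $R$. We consider only such $R$.

\medskip

{\bf Step 1.} We first modify the martingale so that its quadratic variation cannot degenerate. Let $\phi(x)=(2|x|/c_0-1)_+\wedge1$ and $\phi_s=\phi(b_s-\bar b_s)$. Enlarge the space and the filtration by an independent Brownian motion $B$, and set
\[
M^*_s=M_s+\int_0^s(t-r)\phi_rdB_r,\qquad b^*_s=b_s+\phi_s^2,\qquad\eta^*_s=\sqrt R\,(b^*_s-\bar b_s).
\]
Then $d\langle M^*\rangle_s=(t-s)^2b^*_sds$, and $b^*_s\geq c_0$ on $[t/2,t]$. Both $\phi_s$ and $\eta^*_s$ are functions of $\eta_s$ which vanish at $0$ and have Lipschitz constants bounded in $R$. So they satisfy the estimate of Proposition \ref{qv}b), and are bounded in $L^2(\Omega)$. By Proposition \ref{qv}d),
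\begin{equation}\label{same}
\bP\big((M^*,\eta^*)\neq(M,\eta)\big)\leq CR^{-3/4}.
\end{equation}

Let $f\in C_b^\infty(\R)$ with $|f|\leq1$. All the estimates below are uniform in $f$. Put
\[
P_vf(x)=\E f(x+\sqrt vZ),\qquad v(s)=\int_s^t(t-r)^2\bar b_rdr,\qquad f_s=P_{v(s)}f.
\]
We have $\|(P_vf)^{(k)}\|_\infty\leq C_kv^{-k/2}$, $v(s)\geq c(t-s)^3$ and $v(0)=\sigma_R^2(t)/R$. It\^o's formula for $f_s(M^*_s)$ gives
\begin{equation}\label{ito}
\sqrt R\,\big(\E f(M^*_t)-f_0(0)\big)=\frac12\int_0^t(t-s)^2\,\E\big[f_s''(M^*_s)\eta^*_s\big]ds.
\end{equation}

\medskip

{\bf Step 2.} The direct bound for the integrand in \eqref{ito} is $C/(t-s)$, which is not integrable. We show that for some $\delta'>0$,
\begin{equation}\label{dom}
(t-s)^2\,\big|\E\big[f_s''(M^*_s)\eta^*_s\big]\big|\leq C(t-s)^{\delta'-1}.
\end{equation}
Fix $\lambda\in(\frac3{3+2\delta},1)$. Let $\tau=t-s$, $\ell=\tau^\lambda$ and $r=s-\ell$. It suffices to treat small $\tau$, so we assume that $\tau\leq\ell$ and $r\geq t/2$. Freeze the integrands at time $r$:
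\[
\widetilde M=M^*_r+\int_r^s\int_\R(t-z)g_r(y)W(dz,dy)+\int_r^s(t-z)\phi_rdB_z.
\]
Since $t-r\leq2\ell$, Proposition \ref{qv}a) and Step 1 give $\|M^*_s-\widetilde M\|_2\leq C\ell^{3/2+\delta}$. Given $\cF_r$, the variable $\widetilde M-M^*_r$ is centered Gaussian with variance $w=b^*_r\int_r^s(t-z)^2dz\geq c_0\ell^3/3$. Hence
\[
\big|\E[f_s''(\widetilde M)|\cF_r]\big|=\big|(P_{v(s)+w}f)''(M^*_r)\big|\leq C\ell^{-3}.
\]
We replace first $\eta^*_s$ by $\eta^*_r$, and then $M^*_s$ by $\widetilde M$. The left side of \eqref{dom} is therefore at most
\[
C\tau^2\big(\tau^{-3}\ell^\delta+\tau^{-9/2}\ell^{3/2+\delta}+\ell^{-3}\big)=C\tau^{-1}\big(\tau^{\lambda\delta}+\tau^{\lambda(3/2+\delta)-3/2}+\tau^{3-3\lambda}\big).
\]
The three exponents in the last bracket are positive, which proves \eqref{dom}. Relations \eqref{same}, \eqref{ito} and \eqref{dom} already give $d_{\rm TV}\leq CR^{-1/2}$.

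\medskip

{\bf Step 3.} We find the behavior of the integrand for fixed $s<t$. Each derivative of $f_r$ is bounded, uniformly in $r\leq s$, $R$ and $f$. Put
\[
\eta_s^h=R^{-1/2}\int_{-R}^R\big(|\Delta_hU(s,y)|^2-\E|\Delta_hU(s,0)|^2\big)dy.
\]
By \eqref{varineq}, $\|\eta_s^h\|_2\leq C(|h|\wedge1)^{2H}$, which is $\nu$-integrable. By Proposition \ref{qv}c), $\eta_s-\int\eta_s^h\nu(dh)\to0$ in $L^2(\Omega)$. For fixed $h$, we apply Lemmas \ref{var} and \ref{ibp} to the pair $(M_s,\eta_s^h)$, with $\psi$ a multiple of $f_s''$. By dominated convergence in $h$,
\begin{gather*}
\E[M_s\eta_s]\to\rho(s)\coloneqq2\int_\R\Cov\big(u(t,x),Q(s,0)\big)dx,\\
\E[f_s''(M_s)\eta_s]=\rho(s)\,\E f_s'''(M_s)+o(1).
\end{gather*}
Here we replaced $N_s(x)$ by $u(t,x)$, using that $Q(s,0)$ is $\cF_s$-measurable. The quantities $\E[M_s\eta_s]$ are bounded uniformly in $s$ and $R$, and so $\rho$ is bounded. It\^o's formula for $f_r'''(M_r)$ on $[0,s]$ gives $\E f_s'''(M_s)=f_0'''(0)+O(R^{-1/2})$. By \eqref{same} and the Cauchy--Schwarz inequality, we conclude that
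\begin{equation}\label{point}
\E\big[f_s''(M^*_s)\eta^*_s\big]=\rho(s)f_0'''(0)+o(1).
\end{equation}

\medskip

{\bf Step 4.} By It\^o's formula for $M^3$,
\begin{equation}\label{kappa}
\frac{\E[F_R(t)^3]}R=3\int_0^t(t-s)^2\E[M_s\eta_s]ds\to3\int_0^t(t-s)^2\rho(s)ds=\kappa(t).
\end{equation}
Combining \eqref{same}--\eqref{kappa} by dominated convergence, we obtain
\[
\E f(M_t)=f_0(0)+\frac{\kappa(t)}{6\sqrt R}f_0'''(0)+o(R^{-1/2}).
\]
Now $f_0(0)=\E f(\sqrt{v(0)}Z)$ and $f_0'''(0)=v(0)^{-3/2}\E[f(\sqrt{v(0)}Z)(Z^3-3Z)]$, while $v(0)\to K(t)$. Our test functions determine the total variation norm of a signed measure, so \eqref{edge} follows. Relation \eqref{exact} follows from
\[
\sup_B\big|\E[(Z^3-3Z)1_B(Z)]\big|=\tfrac12\E|Z^3-3Z|=\frac{1+4e^{-3/2}}{\sqrt{2\pi}}.
\]
This completes the proof. \qed

\subsection{Functional CLT---Proof of Theorem \ref{FCLT}}

A linear combination $R^{-1/2}\sum_ic_iF_R(t_i)$ is the terminal value of a continuous martingale. By \eqref{bracket}, its total quadratic variation converges in $L^1(\Omega)$ to the constant
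\[
2\sum_{i,j}c_ic_j\int_0^{t_i\wedge t_j}(t_i-r)(t_j-r)q(r)dr.
\]
The martingale central limit theorem gives the convergence of the finite-dimensional distributions.

For $s<t\leq T$, the increment $F_R(t)-F_R(s)$ is the stochastic integral over $r\leq t$ of
\[
\frac12\int_{\{(s-r)_+<|z|<t-r\}}1_{[-R,R]}(y+z)U(r,y)\,dz.
\]
By \eqref{bdg} and \eqref{interval}, $\|F_R(t)-F_R(s)\|_2\leq C\sqrt R\,(t-s)$. Tightness follows from Kolmogorov's criterion. \qed

\subsection{Fractional noise in time---Proof of Theorem \ref{FRAC}}

Existence for $H_0+H>\frac34$ was shown after Proposition \ref{kern}. Let $k_x$ be the symmetrization of $f_2(\cdot,t,x)$. Its spatial Fourier transform at $(\xi,-\xi')$ is $e^{-i(\xi-\xi')x}\sk_{\xi,\xi'}$, where for $s,s'\in[0,t]$,
\begin{equation}\label{k}
\sk_{\xi,\xi'}(s,s')=\tfrac12\widehat G_{t-s\vee s'}(\xi-\xi')\big(\widehat G_{s'-s}(\xi)1_{\{s<s'\}}+\widehat G_{s-s'}(\xi')1_{\{s'<s\}}\big).
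\end{equation}
The map $(\xi,\xi')\mapsto\sk_{\xi,\xi'}\in\cK^{\otimes2}$ is continuous.

\medskip

{\bf Step 1.} Suppose that $H_0+H\leq\frac34$. Take nonzero smooth functions $\zeta_1,\zeta_2\geq0$ with compact supports in $(0,t/2)$ and $(t/2,t)$, and let
\[
J=\int_{[0,t]^2}\sk_{\xi,\xi'}(s,s')\,e^{i\xi(s'-s)}\zeta_1(s)\zeta_2(s')\,dsds'.
\]
Let $|\xi-\xi'|\leq1/t$, so that $\widehat G_{t-s'}(\xi-\xi')\geq(t-s')/2$. Since $e^{iz}\sin z=\frac i2(1-e^{2iz})$, the Riemann--Lebesgue lemma in $s$ gives $|J|\geq c/\xi$ for large $\xi$. On the other hand,
\[
\int_\R|\widehat\zeta_i(\tau\pm\xi)|^2|\tau|^{2H_0-1}d\tau\leq C\xi^{2H_0-1},
\]
so $|J|\leq C\xi^{2H_0-1}\|\sk_{\xi,\xi'}\|_{\cK^{\otimes2}}$ by Plancherel's identity and the Cauchy--Schwarz inequality. Hence
\[
\|k_0\|_{\cH^{\otimes2}}^2=\int_{\R^2}\|\sk_{\xi,\xi'}\|_{\cK^{\otimes2}}^2\,\mu(d\xi)\mu(d\xi')\geq c\int_C^\infty\xi^{2-4H-4H_0}d\xi=\infty.
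\]
So there is no square-integrable solution. From now on, $H_0+H>\frac34$.

\medskip

{\bf Step 2.} The limits \eqref{limits} exist by Proposition \ref{gam}. Keeping only the second chaos,
\[
\sigma_R^2(t)\geq8\int_{\R^2}\frac{\sin^2(R(\xi-\xi'))}{(\xi-\xi')^2}\|\sk_{\xi,\xi'}\|_{\cK^{\otimes2}}^2\,\mu(d\xi)\mu(d\xi').
\]
We substitute $\xi'=\xi+z/R$ and apply Fatou's lemma. This gives
\[
K(t)\geq8\pi c_H^2\int_\R\|\sk_{\xi,\xi}\|_{\cK^{\otimes2}}^2|\xi|^{2-4H}d\xi>0.
\]

\medskip

{\bf Step 3.} Let $F=F_R(t)/\sigma_R(t)$, let $\Gamma_1,\Gamma_2$ be associated with this normalized variable, and put $V=\Gamma_1-1$. Then $\E V=0$. By Proposition \ref{gam} and Step 2,
\[
\E V^2\leq CR^{-1},\qquad\Var\Gamma_2\leq CR^{-2},\qquad\E\Gamma_2=\tfrac12\E F^3=O(R^{-1/2}).
\]
For bounded continuous $f$, Stein's equation $g'(x)-xg(x)=f(x)-\E f(Z)$ has a solution $g=\mathsf Sf\in C^1(\R)$ with $\|g\|_\infty+\|g'\|_\infty\leq C\|f\|_\infty$; see \cite[Theorem 3.3.1]{NP12}. Let $|f|\leq1$, $g=\mathsf Sf$ and $h=\mathsf S(g')$. By \eqref{mibp},
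\begin{equation}\label{stein}
\E f(F)-\E f(Z)=-\E[g'(F)V]=O(R^{-1/2}).
\end{equation}
Using $\E V=0$, and \eqref{mibp} with $Y=h(F)V$, we obtain
\begin{align*}
-\E[g'(F)V]&=\E\big[(Fh(F)-h'(F))V\big]=\E[h'(F)V^2]+\E[h(F)\Gamma_2]\\
&=\tfrac12\E[F^3]\,\E h(Z)+O(R^{-1}).
\end{align*}
In the last step we applied \eqref{stein} to $h$. For the Hermite polynomials $\mathrm{He}_k$, Gaussian integration by parts gives $\E[f(Z)\mathrm{He}_{k+1}(Z)]=-(k+1)\E[\mathsf Sf(Z)\mathrm{He}_k(Z)]$. Hence
\[
\E h(Z)=-\E[g'(Z)Z]=-\E[g(Z)(Z^2-1)]=\tfrac13\E[f(Z)(Z^3-3Z)].
\]
Since $\sqrt R\,\E F^3\to\kappa(t)/K(t)^{3/2}$, we obtain \eqref{edge}, and then \eqref{exact}. \qed

\subsection{Optimality---Proof of Theorem \ref{OPT}}

\begin{proof}[Proof of {\rm a)}]
Let $F_{R,n}(t)$ be the $n$-th chaos component of $F_R(t)$. By polarization, Proposition \ref{gam} and \eqref{star}, the quantity $R^{-1}\E[F_{R,l}(1)F_{R,m}(1)F_{R,n}(1)]$ is bounded in modulus by $C^{l+m+n}(l!\,m!\,n!)^{-1/4}$, and has a limit $\kappa_{l,m,n}$. By scaling, $(F_{R,n}(t))_n$ has the law of $(t^{1+n(H_0+H)}F_{R/t,n}(1))_n$. Therefore,
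\[
\kappa(t)=t^2\,\Psi(t^{H_0+H}),\quad\text{where}\quad\Psi(z)=\sum_{l,m,n\geq1}\kappa_{l,m,n}z^{l+m+n}
\]
is an entire function. It suffices to show that $\kappa_{1,m,n}=0$ for all $m,n$, and that $\kappa_{2,2,2}>0$. We take $t=1$ and omit it from the notation.

Let $m\leq n$, and apply \eqref{mibp} with $F=F_{R,m}$ and $Y=F_{R,1}F_{R,n}$. The variable $\langle DF_{R,1},DF_{R,m}\rangle$ lies in the chaos of order $m-1$, so it is orthogonal to $F_{R,n}$. Hence
\[
\E[F_{R,1}F_{R,m}F_{R,n}]=\tfrac1m\Cov\big(F_{R,1},\langle DF_{R,n},DF_{R,m}\rangle\big).
\]
The inner product has variance $O(R)$, by Proposition \ref{gam} and polarization. Also $\|F_{R,1}\|_2\leq CR^H$, because $\|\chi_\tau\|_0\leq(2R)^H$. Since $H<\frac12$, we get $\kappa_{1,m,n}=0$.

Viewing symmetric kernels as operators on $\cH$, we have $\E[I_2(k)^3]=8\tr(k^3)$. As in Proposition \ref{gam}, $|\tr(k_0k_yk_z)|\leq C\varrho(y)\varrho(z)$. So
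\[
\kappa_{2,2,2}=16\int_{\R^2}\tr(k_0k_yk_z)\,dydz.
\]
By \eqref{k}, $(y,z)\mapsto\tr(k_0k_yk_z)$ is the Fourier transform of
\[
\Theta(\theta,\theta')=c_H^3\int_\R\tr\big(\sk_{\xi-\theta',\xi+\theta}\,\sk_{\xi+\theta,\xi}\,\sk_{\xi,\xi-\theta'}\big)\,\big|\xi(\xi+\theta)(\xi-\theta')\big|^{1-2H}d\xi,
\]
where the trace is now taken on $\cK$. The function $\Theta$ is integrable, because $k_0$ is Hilbert--Schmidt. Since $|\sk_{\xi,\xi'}|\leq C/(1+|\xi|\wedge|\xi'|)$, the integrand is $O(\jb\xi^{-6H})$, locally uniformly in $(\theta,\theta')$. As $H>\frac16$, $\Theta$ is continuous. Fourier inversion gives $\kappa_{2,2,2}=16(2\pi)^2\Theta(0,0)$.

The inner product of $\cK$ is given by a nonnegative measure $\gamma_0(ds,ds')$. It has density $H_0(2H_0-1)|s-s'|^{2H_0-2}$ if $H_0>\frac12$, and it is $\delta_s(ds')ds$ if $H_0=\frac12$. With $\alpha=3-6H\in(0,2)$ and $s_4=s_1$, Fubini's theorem yields
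\[
\Theta(0,0)=\frac{c_H^3}8\int_{[0,1]^6}\Big(\int_\R\widehat\varphi(\xi)|\xi|^\alpha d\xi\Big)\prod_{i=1}^3(1-s_i\vee s_i')\,\gamma_0(ds_i',ds_{i+1}),
\]
where $\varphi=G_{|s_1-s_1'|}*G_{|s_2-s_2'|}*G_{|s_3-s_3'|}$. Since $|\xi|^\alpha=c\int(1-\cos\xi x)|x|^{-1-\alpha}dx$,
\[
\int_\R\widehat\varphi(\xi)|\xi|^\alpha d\xi=2\pi c\int_\R\frac{\varphi(0)-\varphi(x)}{|x|^{1+\alpha}}dx.
\]
For almost all values of the times, $\varphi$ is nonzero, compactly supported, even and nonincreasing on $\R_+$, being a convolution of such functions. So the last integral is positive, and $\kappa_{2,2,2}>0$.
\end{proof}

\begin{proof}[Proof of {\rm b)}]
Take an admissible solution and $T=1$. Consider predictable fields $S_1,S_2,S_3$ which satisfy \eqref{hold}, are $[-2,2]$-local at each time $s\leq1$, and are stationary jointly with the noise. Define
\[
\mathsf T(S_1,S_2,S_3)=6\int_0^1(1-s)^2\int_{\R^2}\Cov\big((G\circledast S_1)(1,x),\Delta_hS_2(s,0)\Delta_hS_3(s,0)\big)\,dx\,\nu(dh)\,ds.
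\]
By \eqref{kappa}, $\kappa(1)=\mathsf T(U,U,U)$. By Lemmas \ref{var}, \ref{conv} and \ref{disc},
\begin{equation}\label{tri}
|\mathsf T(S_1,S_2,S_3)|\leq C\prod_{i=1}^3\sup_{s\leq1}\cN_4(S_i(s,\cdot)),
\end{equation}
where $C$ depends only on $H$. The form $\mathsf T$ vanishes if one of its arguments is a constant. This is clear for $S_2$ and $S_3$. For $S_1$, it follows from Lemma \ref{var} and the Cauchy--Schwarz inequality, since $\Xi=G\circledast1$ satisfies $\Var\int_{-R}^R\Xi(1,x)dx\leq CR^{2H}=o(R)$.

For $t\leq1$, let $\varepsilon=t^{H+1/2}$ and
\[
u^t(s,y)=1+\frac{u(ts,ty)-1}\varepsilon,\qquad W^t(s,y)=\frac{W(ts,ty)}\varepsilon,\qquad S^t(s,y)=\frac{U(ts,ty)-\sigma(1)}\varepsilon.
\]
The pair $(u^t,W^t)$ solves \eqref{SWE} with the coefficient $z\mapsto\sigma(1+\varepsilon(z-1))$. It is admissible, because $\Lambda$ is invariant under dilations. From now on, $\mathsf T$, $\Xi$ and $\circledast$ refer to this pair. The fields $u^t$ satisfy \eqref{hold} uniformly in $t$. So do the fields $S^t$, since $\sigma$ is Lipschitz. Moreover,
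\[
u^t-1=\sigma(1)\Xi+\varepsilon\,G\circledast S^t.
\]
As $\sigma$ is differentiable at $1$, these moment bounds imply that $S^t-\sigma'(1)(u^t-1)\to0$ in $L^4(\Omega)$ as $t\downarrow0$, uniformly on $[0,1]\times\R$. By \eqref{interp},
\[
\sup_{s\leq1}\cN_4\big(S^t(s,\cdot)-\sigma(1)\sigma'(1)\Xi(s,\cdot)\big)\to0.
\]
Finally, $F_R(t)=t\varepsilon\int_{-R/t}^{R/t}(u^t(1,y)-1)dy$, and the rescaled coefficient evaluated at $u^t$ is $\sigma(1)+\varepsilon S^t$. By \eqref{tri},
\[
\kappa(t)=t^2\varepsilon^6\,\mathsf T(S^t,S^t,S^t)=t^{6H+5}\Big(\big(\sigma(1)\sigma'(1)\big)^3\,\mathsf T(\Xi,\Xi,\Xi)+o(1)\Big).
\]
The number $\kappa_H=\mathsf T(\Xi,\Xi,\Xi)$ depends only on $H$. To identify it, take $\sigma(u)=u$. The solution is then \eqref{chaos} with $H_0=\frac12$, and the proof of a) gives $\kappa_H=\kappa_{2,2,2}>0$.
\end{proof}

\end{document}
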